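\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={160mm,247mm},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fA}{\mathfrak{A}}

\title{Deriving the Bethe ansatz from the Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Yang-Baxter equation forces the whole spectrum of a charge-conserving spin chain to be of Bethe form. The $R$-matrix may have any size, need not be of difference form and need not come from a known quantum group. We only require an abelian symmetry and a non-degenerate Gauss decomposition. If the symmetry separates the states of one site, every eigenvalue of the transfer matrix is given by one explicit formula, or by a limit of it, whose dressing factors are ratios of minors of $R$. A simple condition removes the limit. For an arbitrary abelian symmetry we obtain the corresponding step of the nested Bethe ansatz. The results hold for every length and every diagonal twist, and they include homogeneous and non-diagonalizable chains.
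\end{abstract}

\section{Introduction}

An integrable spin chain with local space $V=\C^d$ is specified by a solution $R(u,v)\in\End(V\otimes V)$ of the Yang-Baxter equation
\begin{equation}\label{YBE}
R_{12}(u,v)R_{13}(u,w)R_{23}(v,w)=R_{23}(v,w)R_{13}(u,w)R_{12}(u,v),
\end{equation}
which is regular, meaning that $R(u,u)$ is the permutation $P$. Given inhomogeneities $\theta_1,\dots,\theta_L$ and a symmetry $\kappa$ of $R$, the transfer matrices
\begin{equation}\label{transfer}
t(u)=\tr_0\,\kappa_0R_{0L}(u,\theta_L)\cdots R_{01}(u,\theta_1)
\end{equation}
commute. For equal $\theta_i$ they generate a nearest-neighbour Hamiltonian and its higher charges.

Solutions of \eqref{YBE} can now be found directly from Hamiltonians. De Leeuw, Pribytok and Ryan classified the solutions of difference form with $d=2$ by imposing that the first two charges commute \cite{dLPR}. Sanatani, Shiraishi and Ishii recently proved that this single condition produces an $R$-matrix for every $d$ \cite{SSI}. An $R$-matrix found in this way arrives without a quantum group and without a method of solution, and \cite{dLPR} asks for Bethe ansatz techniques for the new models. The general form of this question is whether the Yang-Baxter equation by itself makes a chain solvable by the Bethe ansatz.

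For the known families much is understood. The nested Bethe ansatz constructs eigenvectors \cite{KR}, and Reshetikhin's analytic Bethe ansatz predicts that all eigenvalues are dressed versions of the vacuum eigenvalue \cite{Resh}. Frenkel and Reshetikhin made this prediction precise for quantum affine algebras \cite{FR}. Frenkel and Hernandez proved it for twisted transfer matrices of untwisted quantum affine algebras with $q$ not a root of unity \cite{FH}; see also \cite{FJMM}, and \cite{Wang,Zhang} for twisted algebras and for $\mathfrak{gl}(m|n)$. These proofs rest on the Drinfeld generators and on infinite-dimensional representations of the algebra at hand. For an unspecified $R$-matrix the closest result is that of Melo and Martins \cite{MM}. They construct Bethe vectors when a single $U(1)$ charge takes the values $1,\dots,d$ on $V$. Such a construction does not show that every eigenvalue is reached, and we know of no result of that kind for unspecified $R$.

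In this paper we prove such a result, in every rank. We factorize $R=FDE$ into a lower triangular, a block diagonal and an upper triangular matrix, and we show that $D$ alone dictates the form of the spectrum. When $D$ is diagonal, with entries $\psi_{kl}(u,v)$, every eigenvalue of $t(u)$ equals
\begin{equation}\label{Bethe}
\sum_{k=1}^d\kappa_k\prod_{i=1}^L\psi_{k1}(u,\theta_i)\prod_{j=1}^N\frac{\psi_{km_j}(u,x_j)}{\psi_{kl_j}(u,x_j)}
\end{equation}
or a limit of such expressions. Here the $x_j$ are the Bethe roots and the pairs $(l_j,m_j)$ are their types. The number $N$ is at most the charge of the state above the vacuum, however long the chain is. The proof uses only \eqref{YBE} and finite-dimensional linear algebra.

Finally, we allow several states of one site to carry the same charges. In that case the spectral problem reduces to one built from the blocks of $D$, which is the general form of nesting.

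\section{Setting}

\paragraph{Notation and setting}
The spectral parameter takes values in a smooth irreducible complex variety $\Sigma$, and $R$ is a rational function on $\Sigma\times\Sigma$. The choices $\C$, $\C^*$ and an elliptic curve give rational, trigonometric and elliptic weights. We assume \eqref{YBE} and $R(u,u)=P$. Setting $w=u$ in \eqref{YBE} gives the usual unitarity relation: $R_{12}(u,v)R_{21}(v,u)$ is a non-zero scalar.

A torus $\T=(\C^*)^n$ acts on $V$, and $R$ commutes with $g\otimes g$ for all $g\in\T$. We write $V=V_1\oplus\dots\oplus V_r$, where $V_k$ has weight $\mu_k$ and the $\mu_k$ are distinct. We fix a one-parameter subgroup $z^Q$ of $\T$ whose generator $Q$, the \emph{charge}, has eigenvalues $q_1<\dots<q_r$ on $V_1,\dots,V_r$. The twist $\kappa$ is any element of $\T$, including the identity. It acts on $V_k$ as the number $\kappa_k$.

\paragraph{Gauss decomposition}
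Let $M,N$ be spaces with charges $Q_M,Q_N$. An operator \emph{moves charge from $N$ to $M$} if it commutes with $Q_M+Q_N$ and strictly lowers $Q_N$. A \emph{Gauss decomposition} of an operator on $M\otimes N$ is a factorization $FDE$ in which
\begin{itemize}
\item $E-1$ moves charge from $N$ to $M$,
\item $D$ is invertible and commutes with both $Q_M$ and $Q_N$,
\item $F-1$ moves charge from $M$ to $N$.
\end{itemize}
This is block Gaussian elimination. The factors are unique when they exist, so they inherit the symmetry $\T$.

We call $R$ \emph{non-degenerate} if for generic $(u,v)$ it has a Gauss decomposition $R=FDE$ and the partial transpose of $D^{-1}$ is invertible. We assume this throughout. A pair $(u,v)$ is \emph{admissible} if $R,F,D^{\pm1},E$ are regular there and this partial transpose is invertible. Admissible pairs form a dense open set. The only restriction on the inhomogeneities is that each $(u,\theta_i)$ is admissible for generic $u$. For $R$-matrices of difference form this is no restriction.

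The factor $E$ orders the spaces $V_k$. Let $\prec$ be the smallest transitive relation such that $l\prec m$ whenever $E-1$ has a non-zero block mapping $V_m$ to $V_l$ in the second factor. Clearly $l\prec m$ implies $l<m$. We say that $m$ \emph{covers} $l$ if $l\prec m$ and no index lies strictly between them in this order.

\paragraph{Dressing factors}
Suppose that all $V_k=\C|k\rangle$ are one-dimensional. Then $D|k,l\rangle=\psi_{kl}|k,l\rangle$ and the condition on the partial transpose is automatic. Explicitly,
\begin{equation}\label{minors}
\psi_{kl}=\Delta_{kl}^{\geq}/\Delta_{kl}^{>},
\end{equation}
where $\Delta^{\geq}_{kl}$ is the principal minor of $R$ on the states $|k',l'\rangle$ with $q_{k'}+q_{l'}=q_k+q_l$ and $k'\geq k$, and $\Delta^{>}_{kl}$ is the minor with $k'>k$. Non-degeneracy says that these minors do not vanish identically. In particular $\psi_{k1}=\langle k,1|R|k,1\rangle$. The dressing factors are
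\begin{equation}
\varphi_k^{lm}(u,x)=\psi_{km}(u,x)/\psi_{kl}(u,x).
\end{equation}

\paragraph{Reduced transfer matrix}
In general, a \emph{type of weight $\nu$} consists of indices $k_1,\dots,k_L$ and pairs $l_j\prec m_j$, $j=1,\dots,N$, with
\begin{equation}
\sum_{i=1}^L\mu_{k_i}+\sum_{j=1}^N(\mu_{m_j}-\mu_{l_j})=\nu .
\end{equation}
There are finitely many types of a given weight. For a type and points $x_1,\dots,x_N\in\Sigma$ we define an operator on $\bigotimes_j\Hom(V_{l_j},V_{m_j})\otimes\bigotimes_iV_{k_i}$ by
\begin{equation}\label{reduced}
\tau(u)X=\tr_0\,\kappa_0\,\mathbf D_x\mathbf D_\theta\,X\,\mathbf D_x^{-1}.
\end{equation}
Here $\mathbf D_x=D_{0N}(u,x_N)\cdots D_{01}(u,x_1)$ multiplies the $\Hom$ factors, and $\mathbf D_\theta$ is the analogous product acting on the $V_{k_i}$. We will see that $D$ satisfies \eqref{YBE}, so the $\tau(u)$ commute.

\section{Approach}

Our aim is to prove the following two statements. Fix any countable set $\cU$ of points $u$ for which all $(u,\theta_i)$ are admissible. By a \emph{limit} of expressions depending on $x$ and $\kappa$ we mean a pointwise limit on $\cU$, along sequences of points $x_j^{(s)}$ and of twists $\kappa^{(s)}\to\kappa$, with all discrete labels fixed.

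\begin{theorem}\label{thm:scalar}
Let $R$ be non-degenerate and let all $V_k$ be one-dimensional. Let $\Lambda(u)$ be the eigenvalue of $t(u)$ on any common eigenvector of weight $\nu$.
\begin{enumerate}
\item[(a)] $\Lambda$ is a limit of expressions \eqref{Bethe} in which each $m_j$ covers $l_j$ and $\sum_j(\mu_{m_j}-\mu_{l_j})=\nu-L\mu_1$.
\item[(b)] Suppose that $\Sigma$ has a compactification $\bar\Sigma$ such that, for each $x\in\bar\Sigma$, the dressing factors of covering pairs are regular at $(u,x)$ for generic $u$. Then $\Lambda$ is equal to such an expression, with the given twist and with $x_j\in\bar\Sigma$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:nested}
Let $R$ be non-degenerate. The eigenvalue of $t(u)$ on any common eigenvector of weight $\nu$ is a limit of joint eigenvalues of the reduced transfer matrices \eqref{reduced} of one type of weight $\nu$.
\end{theorem}

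The matrix $t(u)$ is regular wherever all $R(u,\theta_i)$ are. In case (b) all other poles of \eqref{Bethe} must therefore cancel. These conditions are the Bethe equations, exactly as in \cite{Resh}.

We do not construct Bethe vectors. Instead, we describe a state by matrix elements of products of monodromy matrices. The transfer matrix acts on these data by a partial trace. This linear problem has explicit solutions $\Phi(X)$ for \emph{arbitrary} roots $x_j$, on which it acts as $\tau(u)$. We show that for generic twist these solutions span a space containing all physical states. Every polynomial relation among the eigenvalues of $\tau$ then holds for the eigenvalues of $t$, and the theorems follow.

Two ideas are taken from earlier work. The triangular Gauss factor of an $R$-matrix is a Drinfeld twist for quantum affine algebras, Yangians and several classes of vertex models \cite{KT,MS,Terras,MPZ,GTLW}. Section \ref{sec:gauss} proves the version that we need. The observation that scalar products solve a linear system coming from the transfer matrix is due to \cite{Galleas,BS}.

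\section{Gauss decomposition of chains}\label{sec:gauss}

\paragraph{Chains}
A \emph{chain} is a tensor power of $V$ with a spectral parameter attached to each factor. The empty chain is $\C$, and $u$ also denotes the one-site chain with parameter $u$. We extend $R$ to chains by
\begin{equation}
R_{M\otimes M',N}=R_{MN}R_{M'N},\qquad R_{M,N\otimes N'}=R_{MN'}R_{MN}.
\end{equation}
The Yang-Baxter equation and unitarity then hold for chains. The pair $(M,N)$ is admissible if $(u,v)$ is admissible for all parameters $u$ of $M$ and $v$ of $N$. Parameters within one chain may coincide. The physical chain is $\cH=\theta_1\otimes\dots\otimes\theta_L$, so that $t(u)=\tr_u\kappa_uR_{u\cH}$.

\begin{lemma}\label{lem:exist}
For an admissible pair there is a Gauss decomposition $R_{MN}=F_{MN}D_{MN}E_{MN}$. Its factors are regular in the parameters, and the partial transpose of $D_{MN}^{-1}$ is invertible. Moreover:
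\begin{enumerate}
\item[(i)] $E_{M\otimes M',N}$ does not lower $Q_M$, and $F_{M\otimes M',N}$ does not raise $Q_{M'}$. The difference $D_{M\otimes M',N}-D_{MN}D_{M'N}$ moves charge from $M'$ to $M$.
\item[(ii)] $E_{M,N\otimes N'}$ does not raise $Q_{N'}$, and $F_{M,N\otimes N'}$ does not lower $Q_N$. The difference $D_{M,N\otimes N'}-D_{MN'}D_{MN}$ moves charge from $N'$ to $N$.
\item[(iii)] $E_{M,N\otimes N'}=YE_{MN}$, where $Y$ does not lower $Q_N$, and the part of $Y$ that preserves $Q_N$ is $D_{MN}^{-1}E_{MN'}D_{MN}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the lengths. We have
\[
R_{M\otimes M',N}=F_{MN}D_{MN}\,G\,D_{M'N}E_{M'N},\qquad G=E_{MN}F_{M'N}.
\]
Let $I$ be spanned by the operators that preserve the total charge, change $Q_M$ by some $a\geq0$ and change $Q_{M'}$ by some $b\leq0$, with $(a,b)\neq(0,0)$. This is a nilpotent algebra, graded by the change in $Q_N$, and $G\in1+I$. Solving successively modulo the powers of $I$ gives a Gauss decomposition $G=F'D'E'$ with factors in $1+I$. They are polynomials in the graded components of $G$. The three factors of $R_{M\otimes M',N}$ are then
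\[
F_{MN}D_{MN}F'D_{MN}^{-1},\qquad D_{MN}D'D_{M'N},\qquad D_{M'N}^{-1}E'D_{M'N}E_{M'N},
\]
which proves (i).

For the second argument we take $G=E_{MN'}F_{MN}$ and let $N,N'$ play the role of $M,M'$ in the definition of $I$. The factors of $R_{M,N\otimes N'}$ are
\begin{equation}\label{second}
F_{MN'}D_{MN'}F'D_{MN'}^{-1},\qquad D_{MN'}D'D_{MN},\qquad D_{MN}^{-1}E'D_{MN}E_{MN},
\end{equation}
which proves (ii). Discarding the terms that raise $Q_N$ is multiplicative on $1+I$ and sends $G$ to $E_{MN'}$. By uniqueness it sends $E'$ to $E_{MN'}$, which proves (iii).

By (i), $(D_{M\otimes M',N}^{-1})^{t_N}$ is triangular with respect to $Q_M$. Its diagonal part is $(D_{MN}^{-1})^{t_N}(D_{M'N}^{-1})^{t_N}$, so it is invertible. The same argument with $t_M$ applies to (ii), and the two partial transposes differ by a full transposition.
\end{proof}

\paragraph{Twist identities}
Label three chains by $1,2,3$ and write $E_{12,3}$ for $E_{1\otimes2,3}$, and so on. By \eqref{YBE}, conjugation by $R_{12}$ maps $R_{12,3}$ to $R_{21,3}$, and it preserves $Q_3$. Uniqueness of the Gauss factors gives the first of the relations
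\begin{equation}\label{natural}
R_{12}A_{12,3}=A_{21,3}R_{12},\qquad R_{23}A_{1,23}=A_{1,32}R_{23},\qquad A\in\{F,D,E\},
\end{equation}
and the second follows in the same way.

\begin{lemma}\label{lem:twist}
If the pairs $(1,2)$, $(1,3)$, $(2,3)$ are admissible, then
\begin{align}
E_{12}D_{12,3}&=D_{13}D_{23}E_{12},& E_{23}D_{1,23}&=D_{13}D_{12}E_{23},\label{ED}\\
E_{12}E_{12,3}&=E_{23}E_{1,23},& D_{12}D_{13}D_{23}&=D_{23}D_{13}D_{12}.\label{cocycle}
\end{align}
If $(1,2)$ and $(2,1)$ are admissible, then
\begin{equation}\label{flip}
E_{21}R_{12}=D_{12}E_{12}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{natural},
\[
F_{12}D_{12}\,(E_{12}D_{12,3})=(D_{21,3}F_{12}D_{12})\,E_{12}.
\]
By Lemma \ref{lem:exist}(i), the bracket on the left does not lower $Q_1$ and has diagonal part $D_{13}D_{23}$. The bracket on the right does not raise $Q_1$. Comparing the unipotent factors that raise $Q_1$ gives $(D_{13}D_{23})^{-1}E_{12}D_{12,3}=E_{12}$. The second identity in \eqref{ED} follows likewise from (ii).

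Using \eqref{natural} and \eqref{ED}, the two sides of the Yang-Baxter equation become
\begin{align*}
R_{12}R_{12,3}&=(F_{21,3}F_{12})(D_{12}D_{13}D_{23})(E_{12}E_{12,3}),\\
R_{23}R_{1,23}&=(F_{1,32}F_{23})(D_{23}D_{13}D_{12})(E_{23}E_{1,23}).
\end{align*}
By Lemma \ref{lem:exist}, each $E-1$ here strictly raises $Q_1-Q_3$ and each $F-1$ strictly lowers it. Uniqueness of the triangular factorization for this grading gives \eqref{cocycle}.

Finally, $R_{21}$ is proportional to $E_{12}^{-1}D_{12}^{-1}F_{12}^{-1}$. Hence $E_{21}=F_{12}^{-1}$, which is \eqref{flip}.
\end{proof}

\paragraph{Factorizing basis}
Call a chain $W=x_1\otimes\dots\otimes x_N$ \emph{generic} if all pairs $(x_i,x_j)$ with $i\neq j$ are admissible. For such chains define $J_W$ by $J_\C=1$ and $J_{W\otimes x}=J_WE_{W,x}$. Repeated use of \eqref{ED} gives
\begin{equation}\label{JD}
J_WD_{uW}J_W^{-1}=D_{ux_N}\cdots D_{ux_1}.
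\end{equation}
We put $\tilde E_{SW}=J_WE_{SW}J_W^{-1}$. The \emph{$S$-legs} of an operator on $S\otimes W$ are the elements of $\End S$ obtained by applying linear functionals to the factor $\End W$.

\begin{lemma}\label{lem:sites}
Let $W$ be generic and $(S,W)$ admissible. Consider the block of $\tilde E_{SW}$ that maps $\bigotimes_jV_{m_j}$ to $\bigotimes_jV_{l_j}$. It vanishes unless $l_j\preceq m_j$ for all $j$. If $l_j=m_j$ for some $j$, its $S$-legs are $S$-legs of $\tilde E_{SW'}$, where $W'$ is $W$ with site $j$ removed.
\end{lemma}

\begin{proof}
First, for any chain $M$, all $x$-legs of $E_{M,x}$ are block triangular for $\preceq$. For one site this is the definition of $\prec$. For longer chains with generic parameters, \eqref{cocycle} gives
\[
E_{M\otimes M',x}=E_{MM'}^{-1}E_{M'x}E_{M,M'\otimes x}.
\]
By \eqref{second}, the $x$-legs of the last factor lie in the algebra generated by those of $E_{Mx}$. The claim follows by induction and continuity.

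Next, let $W^\sigma$ arise from $W$ by exchanging neighbouring sites $x,x'$, and let $W_1$ be the part of $W$ to their left. By \eqref{cocycle},
\[
J_{W_1\otimes x\otimes x'}=J_{W_1}E_{xx'}E_{W_1,x\otimes x'}.
\]
Together with \eqref{natural} and \eqref{flip} this gives $J_{W^\sigma}R_{xx'}=D_{xx'}J_W$. Therefore $\tilde E_{SW^\sigma}=D_{xx'}\tilde E_{SW}D_{xx'}^{-1}$. Conjugation by $D_{xx'}$ preserves each block and its space of $S$-legs, so we may assume that $j$ is the last site.

For $W=W'\otimes x$, equation \eqref{cocycle} gives
\[
\tilde E_{SW}=J_{W'}E_{SW'}\,\big(E_{S\otimes W',x}E_{W',x}^{-1}\big)\,J_{W'}^{-1}.
\]
The bracket is $\preceq$-triangular on site $x$, and its part that preserves $Q_x$ is $1$. Both statements follow.
\end{proof}

\section{Off-shell states}

\paragraph{Intertwining relation}
Write $K_S=D_{S\cH}$. For a chain $W$ and $X\in\End W\otimes\cH$ we define
\begin{align}
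\Phi_S(X)&=\tr_W\big[\kappa_W\,E_{SW}^{-1}K_S\,X\,E_{SW}\big]\ \in\ \End S\otimes\cH,\label{Phi}\\
\hat\tau(u)X&=\tr_u\big[\kappa_u\,D_{uW}K_u\,X\,D_{uW}^{-1}\big].\label{tauhat}
\end{align}
Operators on $\cH$ act on the vector part of $X$, operators on $W$ multiply its matrix part, and $\kappa_W$ is the action of $\kappa$ on $W$. The $\hat\tau(u)$ commute, because $D$ satisfies the Yang-Baxter equation \eqref{cocycle}.

\begin{proposition}\label{prop:inter}
If $(S\otimes u,W)$ and $(S\otimes u,\cH)$ are admissible, then
\begin{equation}
\tr_u\kappa_u\,\Phi_{S\otimes u}(X)=\Phi_S\big(\hat\tau(u)X\big).
\end{equation}
\end{proposition}

\begin{proof}
Both sides are regular in the parameters of $S$, $u$ and $W$, so we may take these generic. Put
\[
J=E_{Su}E_{S\otimes u,W}=E_{uW}E_{S,u\otimes W},\qquad J'=E_{SW}E_{S\otimes W,u}=E_{Wu}E_{S,W\otimes u},
\]
where we used \eqref{cocycle}. By \eqref{ED} we have $K_{S\otimes u}=E_{Su}^{-1}K_SK_uE_{Su}$, and $E_{Su}$ commutes with $X$. The left-hand side is therefore
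\[
\tr_{u,W}\big[\kappa_u\kappa_W\,J^{-1}K_SK_uXJ\big].
\]
The operator $R_{uW}$ acts only on the traced spaces and commutes with $\kappa_u\kappa_W$, so we may conjugate by it under the trace. Equations \eqref{natural} and \eqref{flip} give $J'R_{uW}=D_{uW}J$. We obtain
\[
\tr_{u,W}\big[\kappa_u\kappa_W\,E_{S\otimes W,u}^{-1}\,Z\,E_{S\otimes W,u}\big],\qquad
Z=E_{SW}^{-1}K_S\big(D_{uW}K_uXD_{uW}^{-1}\big)E_{SW}.
\]
Now $Z$ preserves $Q_u$, while $E_{S\otimes W,u}^{\pm1}-1$ strictly lowers it. The two outer factors thus drop out of the trace over $u$. What remains is $\Phi_S(\hat\tau(u)X)$.
\end{proof}

No condition on the parameters of $W$ was needed beyond admissibility. For the XXX chain with one root $x$ and $S=v$, the only entry of $\Phi_S$ is proportional to $(\kappa_1a(v)-\kappa_2d(v))/(v-x)$, where $a$ and $d$ are the vacuum eigenvalues. This is the one-particle case of the scalar product formula discussed in \cite{BS}.

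\paragraph{An algebra of legs}
From now on $S$ may be a finite direct sum of chains. All operators are then taken summand by summand. We assume that $(S,\cH)$ is admissible.

Let $\fN\subset\End S$ be spanned by the $S$-legs of $E_{SW}$, where $W$ runs over all chains with $(S,W)$ admissible. By continuity, generic chains $W$ already span $\fN$. The space is graded by the amount by which $Q_S$ is raised, $\fN=\bigoplus_{s\geq0}\fN^s$, with $\fN^0=\C1$.

\begin{lemma}\label{lem:algebra}
$\fN$ is an algebra, and $D_{SW}^{-1}(\fN\otimes1)D_{SW}\subset\fN\otimes\End W$ whenever $(S,W)$ is admissible.
\end{lemma}

\begin{proof}
Let $\fA$ be the graded algebra generated by $\fN$. Fix $W$ and write $D=D_{SW}$. Lemma \ref{lem:exist}(iii) gives
\begin{equation}\label{YE}
E_{S,W\otimes W'}=YE_{SW}.
\end{equation}
Since $E_{SW}^{-1}$ is a polynomial in $E_{SW}$, the $S$-legs of $Y$ lie in $\fA$. So do those of its part $Y_0=D^{-1}E_{SW'}D$ that preserves $Q_W$. Varying $W'$, we find
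\begin{equation}\label{AdD}
D^{-1}(\fN^j\otimes1)D\subset\fA^j\otimes\End W.
\end{equation}
It remains to prove $\fA^s=\fN^s$. We use induction on $s$ and assume equality in all lower degrees.

For $j<s$, equation \eqref{AdD} shows that
\[
\alpha(n\otimes Z)=(1\otimes Z)D^{-1}(n\otimes1)D
\]
maps $\fN^j\otimes\End W$ into itself. This map is injective. Indeed, the partial transpose in $W$ of $\alpha(\sum_in_i\otimes Z_i)D^{-1}$ is $(D^{-1})^{t_W}\sum_in_i\otimes Z_i^t$, and $(D^{-1})^{t_W}$ is invertible. Hence $\alpha$ is onto.

Fix a charge $a$ of $W$. For $b<a$ let $e_b$ be the block of $E_{SW}$ that takes $Q_W=a$ to $Q_W=b$. Its legs have degree $a-b$. We claim that $(n\otimes1)e_b$ has legs in $\fN$ for all $n\in\fN^j$, where $j=s-(a-b)<s$. We prove this by a second induction, on increasing $b$.

Take the part of \eqref{YE} that has degree $s$ on $S$ and takes $Q_W=a$ to $Q_W=b$. On the left its legs lie in $\fN$. Since $Y$ does not lower $Q_W$, the right-hand side is a sum over $b'\leq b$ of a block of $Y$ times $e_{b'}$. These blocks of $Y$ have legs in $\fA$ of degree less than $s$, hence in $\fN$. The terms with $b'<b$ therefore have legs in $\fN$ by the second induction. It follows that the term with $b'=b$, which is the degree $j$ part of $Y_0$ times $e_b$, has legs in $\fN$ as well.

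Varying $W'$ and multiplying on the left by $Z\in\End W$, we see that $\alpha(n\otimes Z)e_b$ has legs in $\fN$ for all $n\in\fN^j$ and all $Z$. As $\alpha$ is onto, the claim follows.

Finally, $\fA^s$ is spanned by products of an element of $\fA^{s-p}=\fN^{s-p}$ with a leg of degree $p\geq1$ of some $E_{SW}$. By the claim these products lie in $\fN^s$.
\end{proof}

\paragraph{Completeness of the off-shell states}
A \emph{configuration} is a generic chain $W$, with $(S,W)$ admissible, together with labels $l_j\prec m_j$ for all of its sites. We attach to it the space
\begin{equation}
\cX=J_W^{-1}\Big(\bigotimes_j\Hom(V_{l_j},V_{m_j})\Big)J_W\ \subset\ \End W.
\end{equation}
By \eqref{JD}, $\hat\tau(u)$ preserves $\cX\otimes\cH$. Repeated use of Lemma \ref{lem:exist}(ii) gives a filtration of $\cH$ that is independent of $u$ and preserved by $K_u$. Its quotients are sums of spaces $\bigotimes_iV_{k_i}$, on which $K_u$ acts as $\mathbf D_\theta$. Consequently, the joint eigenvalues of $\hat\tau$ on the weight $\nu$ part of $\cX\otimes\cH$ are joint eigenvalues of operators \eqref{reduced} of types of weight $\nu$.

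\begin{proposition}\label{prop:span}
Replace the twist by $\kappa z^Q$. For all but finitely many $z\in\C^*$, the space $K_S(\fN\otimes\cH)$ is spanned by the elements $\Phi_S(X)$ with $X\in\cX\otimes\cH$, where $\cX$ runs over all configurations.
\end{proposition}

\begin{proof}
Write $\Phi_S(X)=K_S\Psi_z(X)$, with
\[
\Psi_z(X)=\tr_W\big[\kappa_Wz^{Q_W}\,(K_S^{-1}E_{SW}^{-1}K_S)\,X\,E_{SW}\big].
\]
Lemma \ref{lem:algebra}, whose second statement we apply to the chain $\cH$, shows that $\Psi_z(X)\in\fN\otimes\cH$ for every $z$.

The matrix part of $X$ has its image in the subspace of $W$ of charge $p=\sum_jq_{m_j}$. Since $E_{SW}^{-1}-1$ lowers $Q_W$, only charges up to $p$ contribute to the trace. At charge $p$ the factor in round brackets may be replaced by $1$. Thus $z^{-p}\Psi_z(X)$ is a polynomial in $z^{-1}$, with constant term
\[
\Big(\prod_j\kappa_{m_j}\Big)\tr_W[XE_{SW}].
\]
As $X$ varies, these constant terms give all $S$-legs of the block $(l_j,m_j)$ of $\tilde E_{SW}$, tensored with $\cH$. By Lemma \ref{lem:sites} and induction on the length of $W$, such legs span $\fN$.

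We can therefore choose finitely many $X$ whose constant terms form a basis of $\fN\otimes\cH$. The determinant of the corresponding vectors $z^{-p}\Psi_z(X)$ is a polynomial in $z^{-1}$ with non-zero constant term. It has finitely many zeros.
\end{proof}

\section{Spectrum}

\paragraph{Proof of Theorem \ref{thm:nested}}
We write $t_z$ and $\hat\tau_z$ for the operators with twist $\kappa z^Q$. Let $U\subset\cU$ be finite and non-empty. Define $\mathcal F_U\subset\C^U\times\C^*$ as the set of pairs $(\lambda,z)$ with the following property: $\lambda$ is a joint eigenvalue of the operators \eqref{reduced} at the points $u\in U$, with twist $\kappa z^Q$, for some type of weight $\nu$ and some generic chain $x_1\otimes\dots\otimes x_N$ with all $(u,x_j)$ admissible. This set is constructible, so its Zariski closure and its ordinary closure agree.

Let $f$ be a polynomial that vanishes on $\mathcal F_U$. We will show that
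\begin{equation}\label{goal}
f\big((t_z(u))_{u\in U},z\big)\ \text{ is nilpotent on the weight $\nu$ part of $\cH$, for all $z$.}
\end{equation}
The operator $f(\hat\tau_z,z)$ is nilpotent on the weight $\nu$ part of each $\cX\otimes\cH$. These spaces have bounded dimension. After replacing $f$ by a power, we may thus assume that $f(\hat\tau_z,z)$ vanishes on all of them.

The entries of the monodromy matrices $R_{u\cH}$, $u\in U$, generate a subalgebra $\mathcal A\subset\End\cH$. It is spanned by products of at most $\ell$ entries, for some $\ell$. Let $S$ be the direct sum of all chains with parameters in $U$ and length at most $\ell+\deg f$. Take $z$ outside the finite set of Proposition \ref{prop:span}. Let $\xi\in\cH$ be a joint eigenvector of weight $\nu$ of the $t_z(u)$, $u\in U$, with eigenvalues $\lambda_u$.

Let $c$ be the lowest charge that occurs in $\mathcal A\xi$, and let $\Pi$ be the projector of $\cH$ onto charge $c$. Put
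\[
M_S=\Pi R_{S\cH}\,\xi\ \in\ \End S\otimes\cH .
\]
By the choice of $\ell$, there is a summand $S_0$ of length at most $\ell$ with $M_{S_0}\neq0$.

The operator $R_{S\cH}$ preserves the graded subspace $S\otimes\mathcal A\xi$. So do its Gauss factors, since Gaussian elimination only uses charge projectors, sums, products and inverses. On this subspace $\Pi F_{S\cH}=\Pi$, because $F_{S\cH}-1$ raises $Q_\cH$ and $c$ is minimal. Hence
\[
M_S=K_S\,\Pi E_{S\cH}\,\xi\ \in\ K_S(\fN\otimes\cH).
\]
Proposition \ref{prop:span} now gives a finite decomposition
\begin{equation}\label{decomp}
M_S=\sum_\beta\Phi_S(X_\beta),
\end{equation}
which holds on all summands of $S$ at once. The map $\Phi_S$ is $\T$-equivariant and $M_S$ has weight $\nu$, so we may take all $X_\beta$ of weight $\nu$.

Restrict \eqref{decomp} to the summand $S_0\otimes u_1\otimes\dots\otimes u_s$, where $s\leq\deg f$. Take the twisted traces over $u_s,\dots,u_1$ in this order. On the left each trace applies a transfer matrix to $\xi$. On the right we use Proposition \ref{prop:inter}. The result is
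\[
\lambda_{u_1}\cdots\lambda_{u_s}M_{S_0}=\sum_\beta\Phi_{S_0}\big(\hat\tau_z(u_1)\cdots\hat\tau_z(u_s)X_\beta\big).
\]
Summing over the monomials of $f$ gives $f(\lambda,z)M_{S_0}=0$, so $f(\lambda,z)=0$. This proves \eqref{goal} for all but finitely many $z$. Nilpotency is a closed condition, so \eqref{goal} holds for all $z$.

Now let $\Lambda$ be the eigenvalue in the theorem. By \eqref{goal} at $z=1$, the point $(\Lambda|_U,1)$ lies in the closure of $\mathcal F_U$. Exhaust $\cU$ by increasing finite sets $U_s$, and choose a point of $\mathcal F_{U_s}$ within distance $1/s$ of $(\Lambda|_{U_s},1)$. Along a subsequence the type is constant. This gives the required limit. \qed

\paragraph{Proof of Theorem \ref{thm:scalar}}
When all $V_k$ are one-dimensional, the operator \eqref{reduced} is the number
\begin{equation}\label{scalar}
\sum_k\kappa_k\prod_{i=1}^L\psi_{kk_i}(u,\theta_i)\prod_{j=1}^N\varphi_k^{l_jm_j}(u,x_j).
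\end{equation}
We have $1\prec m$ for every $m>1$. Indeed, the block of $R$ that maps $V_m$ to $V_1$ in the second factor is non-zero, since $R(u,u)=P$. It equals the same block of $DE$, because $F-1$ raises the second charge.

A site with $k_i>1$ contributes $\psi_{kk_i}=\psi_{k1}\varphi_k^{1k_i}$. This is the vacuum factor times the factor of a root of type $(1,k_i)$ at $\theta_i$. Furthermore $\varphi_k^{ln}=\varphi_k^{lm}\varphi_k^{mn}$, so every root can be replaced by roots of covering types at the same point. Part (a) now follows from Theorem \ref{thm:nested}.

For (b), take $\cU$ to be Zariski dense. Pass to a subsequence along which each $x_j^{(s)}$ converges to a point $x_j\in\bar\Sigma$. For $u$ in a dense open set, the dressing factors are continuous at all $(u,x_j)$. Hence $\Lambda(u)$ equals \eqref{Bethe} on a Zariski dense set. Both are rational functions of $u$, so they are equal. \qed

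\section{Examples}

\paragraph{Baxter polynomials}
Let $R=R(u-v)$ be rational with $R(\infty)$ proportional to $1$ after rescaling, and let the $V_k$ be one-dimensional. The minors \eqref{minors} are non-zero at infinity, so $R$ is non-degenerate and Theorem \ref{thm:scalar}(b) applies with $\bar\Sigma=\mathbb P^1$. Each dressing factor tends to $1$ at infinity and has the form $\prod_a(u-x-\alpha_a)/(u-x-\beta_a)$. Every eigenvalue is therefore
\begin{equation}
\Lambda(u)=\sum_k\kappa_k\prod_i\psi_{k1}(u-\theta_i)\prod_{(l,m)}\prod_a\frac{\mathcal Q_{lm}(u-\alpha_a^{k,lm})}{\mathcal Q_{lm}(u-\beta_a^{k,lm})},
\end{equation}
with one polynomial $\mathcal Q_{lm}$ for each covering pair. Theorem \ref{thm:scalar}(b) also applies to trigonometric $R$-matrices whose rescaled limits at $0$ and $\infty$ are invertible and triangular in the charge of one factor. Nothing changes when the deformation parameter is a root of unity.

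As a check, take $R=P+w/\eta$ with $w=u-v$. Then $\eta\psi_{kl}$ equals $w$ for $k>l$, $w+\eta$ for $k=l$, and $(w^2-\eta^2)/w$ for $k<l$. The only non-trivial dressing factors of covering pairs are $\varphi_k^{k,k+1}=(w-\eta)/w$ and $\varphi_k^{k-1,k}=(w+\eta)/w$. This is the familiar formula for $\mathfrak{gl}_d$ \cite{KR}.

\paragraph{Six-vertex models}
Consider an arbitrary regular solution
\[
R=\begin{pmatrix}a_1&0&0&0\\0&b_1&c_1&0\\0&c_2&b_2&0\\0&0&0&a_2\end{pmatrix}
\]
with rational weights on $\Sigma\times\Sigma$. It is non-degenerate if and only if $b_2\not\equiv0$, and \eqref{Bethe} reads
\[
\kappa_1\prod_ia_1(u,\theta_i)\prod_j\frac{b_1b_2-c_1c_2}{a_1b_2}(u,x_j)+\kappa_2\prod_ib_2(u,\theta_i)\prod_j\frac{a_2}{b_2}(u,x_j).
\]

\paragraph{Triangular deformations}
Suppose that $R$ does not conserve the total charge but never raises it. Then $t(u)$ is block triangular. Its diagonal blocks belong to the solution obtained by deleting the entries that change the charge, so our theorems give its eigenvalues whenever that solution is non-degenerate. This covers Classes 5 and 6 of \cite{dLPR}, which reduce to the XXX chain. For Classes 1 to 4 the deletion leaves $P$ times a diagonal matrix, for which no Bethe ansatz is needed.

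\paragraph{Models of non-difference form}
For $q_k=k$ the factors $\varphi_k^{12}$ are the one-particle factors found in \cite{MM}, and Theorem \ref{thm:scalar} controls all eigenvalues of the non-degenerate models in that class. An example with two charges is Shastry's $R$-matrix for the Hubbard chain \cite{Shastry}, which is rational on an elliptic curve and has four distinct weights. At zero coupling it is a product of two six-vertex matrices and is non-degenerate. It therefore remains non-degenerate for generic coupling, and Theorem \ref{thm:scalar}(a) applies.

\paragraph{Weight multiplicities}
Suppose that all legs of all $D(u,v)$ are triangular in one basis of weight vectors. This holds when the legs commute, as they do for the Cartan factor of a universal $R$-matrix. Then the condition on the partial transpose is automatic and \eqref{reduced} is triangular. Its eigenvalues are given by \eqref{scalar}, where the indices now label basis vectors and the $\psi_{kl}$ are the diagonal entries of $D$. Theorem \ref{thm:nested} thus yields a scalar Bethe formula in this case too.

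\section{Conclusions and Discussion}

In this paper we showed that, for non-degenerate $R$-matrices with an abelian symmetry, the form of the spectrum predicted by the analytic Bethe ansatz is a consequence of the Yang-Baxter equation. For a new solution with distinct weights, it is enough to compute the minors \eqref{minors} to obtain a formula that accounts for every eigenvalue at every length. One does not have to identify a quantum algebra or find commutation relations for creation operators.

The result has definite limits. We proved that every eigenvalue arises from Bethe roots. We did not prove that every solution of the Bethe equations gives an eigenvalue, and this is already false for the XXX chain because of unphysical singular solutions. Outside the hypothesis of Theorem \ref{thm:scalar}(b) we obtain limits of Bethe expressions. The list of root types may also be redundant, since different covering pairs can give the same dressing factors up to a reparametrization of the root. For quantum affine algebras, \cite{FH} gives more: it identifies the types with simple roots and realizes the Baxter polynomials as eigenvalues of operators.

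Two classes of models lie outside our assumptions. Chains such as XYZ have no continuous symmetry, and it would be natural to treat them through a dynamical version of Proposition \ref{prop:inter}. Degenerate models, such as Temperley-Lieb chains with $d>2$, have vanishing minors and require a different decomposition of $R$. It would also be interesting to extend the argument to open chains.

\end{document}
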